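\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Average Redundancy of the Shannon and Huffman Codes\\ for General Stationary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For memoryless and Markov sources, an arithmetic condition decides whether the average redundancy of the Shannon block code converges or oscillates. We study this question for arbitrary finite--alphabet stationary sources, and for the Huffman code as well. If the log--likelihood ratios of local substitutions have no common denominator, the two redundancies tend to $1/2$ and $\log_2\log_2e-1/2$. This requires neither mixing nor ergodicity, and it covers every ergodic Gibbs source other than a Markov chain. If a common denominator exists, the source is ergodic, and its past and future have finite mutual information, we obtain quasi--periodic formulas. The last condition is sharp: a third, drifting, mode appears when this information is allowed to diverge, however slowly. As an application, we determine the average minimax redundancy of prefix codes for memoryless sources up to $o(1)$, including the cost of integer codeword lengths.
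\end{abstract}

\noindent{\bf Index Terms:} Shannon code, Huffman code, average redundancy, stationary sources, excess entropy, equidistribution, universal coding.

\section{Introduction}

The redundancy of the Shannon code and of the Huffman code lies between zero and one bit per block. Its precise behavior for long blocks was first studied by Szpankowski \cite{spa00}, for a binary memoryless source with parameter $p$. He found that the redundancy converges when $\log_2[(1-p)/p]$ is irrational, and has an oscillatory term otherwise. Merhav \cite{merhav12} related this phenomenon to wave diffraction. Merhav and Szpankowski \cite{ms} then established the two modes for the Shannon code and irreducible Markov sources. The monograph \cite{ds17} surveys the subject. As far as we know, the published theory stops at Markov sources for the Shannon code, and at memoryless sources for the Huffman code.

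These results leave open whether the dichotomy is a feature of finite memory or a general law of source coding. The method of \cite{ms} expresses the characteristic function of the self--information through powers of a finite matrix. A general source has no such matrix, and its self--information need not even satisfy a central limit theorem.

In this paper we settle the question. In Sections 2 and 3, we attach to every stationary source a quantity $M\in\{1,2,\ldots,\infty\}$, which reduces to the common denominator of \cite{ms} in the Markov case. Theorem 1 says that $M=\infty$ alone implies the convergent mode, for both codes. It also gives the oscillatory mode when $M<\infty$, for every ergodic source whose past and future have finite mutual information. One consequence is that, among ergodic Gibbs sources, only Markov chains can oscillate.

In Section 4, we first drop the condition on the mutual information. The oscillations are then still described by fixed frequencies, but their amplitudes and phases may drift (Theorem 2). Such drift does occur, even if the information diverges arbitrarily slowly (Theorem 3). We then apply the convergent mode to non--ergodic mixtures, and find the exact cost of integer lengths in universal coding (Theorem 4).

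Several ingredients come from earlier work. The reduction to Fourier coefficients and the treatment of the discontinuity of the ceiling function follow \cite{ms}. The rounding rule in Lemma 1 is the generalized Shannon code of Drmota and Szpankowski \cite{ds04}, who used it for the maximal redundancy. Our log--ratios form the Radon--Nikodym cocycle of the Gibbs equivalence relation, and the device of shifting a substitution to infinity is familiar from the ergodic theory of that relation \cite{ps97}, \cite{schmidt}. Equation (\ref{cob}) below is the usual lattice condition of local limit theory \cite{gh}.

\section{Formulation and Results for Stationary Sources}

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary source with alphabet $\calX=\{1,\ldots,r\}$ and law $\mu$. Let $T$ be the shift, so that $X_t\circ T=X_{t+1}$. We write $X_s^t=(X_s,\ldots,X_t)$ and $X^n=X_1^n$. Logarithms have base 2, and $\calI\{\cdot\}$ is an indicator. For real $u$, $\langle u\rangle$ is its fractional part and $\|u\|$ is its distance from the nearest integer. We assume that $p_n=\max_{x^n}\mu(x^n)\to0$. This excludes only sources that give positive probability to an individual periodic sequence.

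Put $I_n=-\log\mu(X^n)$, $H_n=\bE I_n$ and $h=\lim H_n/n$. The average redundancies of the Shannon and Huffman codes are
\begin{equation}
R_n^S=\bE\lceil I_n\rceil-H_n,\qquad R_n^H=\min_\ell\bE\,\ell(X^n)-H_n,
\end{equation}
where $\ell$ ranges over the length functions of binary prefix codes for the blocks of positive probability. The {\it excess entropy} is
\begin{equation}
\calE=I(X_{-\infty}^0;X_1^\infty)=\lim_{n\to\infty}(H_n-nh).
\end{equation}
It is finite, for instance, for every hidden Markov source with finitely many states.

For $s\le t$ and $b\in\calX^{t-s+1}$, let
\[
q_{s,t}(b|X)=\Pr\{X_s^t=b\mid X_{-\infty}^{s-1},X_{t+1}^\infty\}.
\]
Whenever both probabilities are positive, define
\begin{equation}\label{alpha}
\alpha_{s,t}(b,b')=\log\frac{q_{s,t}(b|X)}{q_{s,t}(b'|X)}.
\end{equation}
This is the change in self--information when $b'$ is substituted for $b$ in the given surroundings. Let $M$ be the least positive integer whose products with all the numbers (\ref{alpha}) are integers, and let $M=\infty$ if there is none. Then $M$ is a shift--invariant random variable, so it is a constant if the source is ergodic.

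Finally, define
\[
\varrho(u)=\lceil u\rceil-u,\qquad \psi(u)=2^{\langle u\rangle}-\langle u\rangle,\qquad
\gamma=\log\log e-\tfrac12=0.028766\ldots
\]
Both functions have period 1, and $\psi$ is continuous. Our main result, proved in Section 3, is the following.

\begin{theorem}
Let $\mu$ be a stationary source.\\
(a) If $M=\infty$ almost surely, then $\langle I_n\rangle$ converges in law to the uniform distribution, and
\begin{equation}
R_n^S=\tfrac12+o(1),\qquad R_n^H=\gamma+o(1).
\end{equation}
(b) Suppose that $\mu$ is ergodic, $M<\infty$ and $\calE<\infty$. Then there are a real number $\beta$ and random variables $A$ and $B$ such that
\begin{equation}\label{rep}
\|MI_n-n\beta-A-B\circ T^n\|\to0\quad\mbox{almost surely}.
\end{equation}
There is also an integer $d\ge1$ such that, along each residue class $n\equiv j\pmod d$, the variable $A+B\circ T^n$ converges in law modulo 1 to some $Z_j$. If $\mu$ is mixing, then $d=1$ and $Z_0$ is the sum of independent copies of $A$ and $B$. With $\zeta_n=n\beta+Z_{n\bmod d}$, we have
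\begin{equation}\label{huff}
R_n^H=\max_{0\le s\le1}\left[\frac1M\sum_{l=0}^{M-1}\bE\,\psi\left(s+\frac{\zeta_n+l}{M}\right)-\psi(s)\right]+o(1),
\end{equation}
and, for every fixed $\xi\in(0,1/2)$,
\begin{equation}\label{shan}
|R_n^S-\Omega_n|\le\frac1M\Pr\{\|\zeta_n\|\le\xi\}+o(1),\qquad
\Omega_n=\frac12\left(1-\frac1M\right)+\frac1M\bE\,\varrho(\zeta_n).
\end{equation}
\end{theorem}

\noindent{\bf Discussion.} The two parts together cover all ergodic sources of finite excess entropy. For an ergodic source, part (a) applies as soon as one log--ratio is irrational with positive probability. In part (b), equation (\ref{rep}) says that the interior of the block contributes only the deterministic rotation $n\beta$, and that all the randomness comes from its two ends. As in the Markov case, the resulting oscillation may degenerate to a constant.

The Huffman formula (\ref{huff}) holds for all large $n$. The probability in (\ref{shan}) reflects the discontinuity of $\varrho$, and corresponds to the indicator terms in \cite{ms}. If the $Z_j$ have no atoms, then $R_n^S-\Omega_n\to0$. If $\beta$ is irrational, Weyl's theorem gives $R_n^S-\Omega_n\to0$ {\it for most $n$}, meaning outside a set of integers of density zero.

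The limit $\gamma$ differs from the value $3/2-1/\ln2\approx0.0573$ stated in \cite{spa00} for the binary memoryless case. A direct check shows that the latter is too large. When $\langle I_n\rangle$ is asymptotically uniform, the lengths $\lfloor I_n+s\rfloor$ have Kraft sum tending to $2^{-s}\log e$ and redundancy tending to $s-1/2$. For $s=0.53$ and large $n$, they therefore define a prefix code whose redundancy tends to $0.03$.

\medskip\noindent{\bf Example 1.} Consider a Markov source with positive transition probabilities $p(j|k)$ and stationary probabilities $\pi_j$. Comparing the paths $(1,j,j)$ and $(1,k,j)$ gives the parameters
\[
\alpha_{jk}=\log\frac{p(j|1)p(j|j)}{p(k|1)p(j|k)}
\]
of \cite{ms}. If all $m\alpha_{jk}$ are integers, then $m\log p(j|k)\equiv m\log[p(1|1)p(j|1)/p(k|1)]$ modulo 1. These terms telescope along a path, so our $M$ is the common denominator of the $\alpha_{jk}$. We may take
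\[
\beta=-M\log p(1|1),\quad A=M\log\frac{p(X_1|1)}{\pi_{X_1}}-\beta,\quad B=-M\log p(X_0|1),
\]
and $\Omega_n$ becomes the expression of \cite[Theorem 1]{ms} for a stationary start.

\medskip
Call a source {\it Gibbs} if each $q_{0,0}(b|\cdot)$ has a version that is strictly positive and continuous on $\calX^{\mathbb Z}$. For Gibbs sources of infinite memory, no arithmetic condition needs to be checked.

\begin{corollary}
If an ergodic Gibbs source is not a Markov chain of any finite order, then $R_n^S\to1/2$ and $R_n^H\to\gamma$.
\end{corollary}

\noindent{\it Proof.} Suppose that $M<\infty$. Every cylinder has positive probability, so the continuous functions $M\alpha_{0,0}(b,b')$ are integer--valued everywhere. By compactness they depend only on $X_{-k}^k$, for some $k\ge1$. Changing one symbol at a time, we see that every $q_{s,t}$ depends only on the $k$ symbols on either side of $[s,t]$. The non--overlapping $k$--blocks thus form a stationary finite--valued Markov random field on $\mathbb Z$. Every such field is a Markov chain \cite[Theorem 4.1]{chmmp}, so the source is Markov of order $k$, a contradiction. Hence Theorem 1(a) applies. $\Box$

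\medskip
The corollary includes Ising chains with summable interactions of infinite range, in every ergodic phase and at every finite positive temperature.

\section{Proof of Theorem 1}

\subsection{Introductory Comments}

We first show that the Huffman redundancy, like the Shannon redundancy, is asymptotically determined by the law of $\langle I_n\rangle$. We then study the random variables $e^{2\pi imI_n}$ as vectors in $L^2(\mu)$. A substitution in the source sequence multiplies any weak limit of these vectors by $e^{2\pi im\alpha}$. However, a fixed element of $L^2$ is almost unaffected by a distant substitution. The limit must therefore vanish unless $M$ divides $m$. For $m=M$, finite excess entropy makes $e^{2\pi imI_n}$ nearly a function of the ends of the block. This forces a certain unitary operator to have an eigenvector, which gives (\ref{rep}).

\subsection{Preliminaries of the Proof}

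Write $\chi(u)=e^{2\pi iu}$, $\phi_n(m)=\bE\chi(mI_n)$ and $(f,g)=\bE\{f\bar g\}$. Suppose that random variables $Y_n$ satisfy $\phi_n(m)-\bE\chi(mY_n)\to0$ for every integer $m$. Uniform approximation by trigonometric polynomials then gives
\begin{equation}\label{fejer}
\sup_s|\bE f(I_n+s)-\bE f(Y_n+s)|\to0
\end{equation}
for every continuous $f$ of period 1.

Let $J=-\log\mu(X_0|X_{-\infty}^{-1})$, and define unitary operators on $L^2(\mu)$ by
\begin{equation}
V_mg=\chi(mJ)\cdot g\circ T^{-1}.
\end{equation}
They take the place of the matrices of \cite{ms}. Their powers satisfy
\begin{equation}\label{power}
(V_m^ng)\circ T^n=\chi\left(m\sum_{t=1}^nJ\circ T^t\right)g.
\end{equation}

We use two classical results. The first is Wiener's theorem: if $V$ is unitary and $f$ is orthogonal to all eigenvectors of $V$, then
\begin{equation}\label{wiener}
\frac1N\sum_{n=1}^N|(V^nf,f')|^2\to0\quad\mbox{for every }f'.
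\end{equation}
The second is that the past and future tail $\sigma$--fields of a finite--alphabet stationary process coincide up to null sets \cite{rokhlin}. We denote this $\sigma$--field by $\Pi$. It contains the shift--invariant events.

\subsection{Lower and Upper Bounds on $R_n^H$}

\begin{lemma}
Let $F_n=\max_{0\le s\le1}[\bE\psi(I_n+s)-\psi(s)]$. Then $F_n\le R_n^H\le F_n+2p_n$.
\end{lemma}

\noindent{\it Proof.} The values of $2^y-y$ at $y$ and at $y-1$ differ by $2^{y-1}-1$, which has the sign of $y-1$. Hence, for real $u$ and integer $\ell$,
\[
\ell-u+2^{u-\ell}\ge\psi(u),
\]
with equality when $0\le u-\ell\le1$. Put $u=I_n+s$, where $0\le s\le1$, and take expectations. For integer lengths with Kraft sum $K$, we obtain
\begin{equation}\label{dual}
\bE\,\ell(X^n)-H_n\ge\bE\psi(I_n+s)-\psi(s)+2^s(1-K).
\end{equation}
Since $K\le1$ for a prefix code, the lower bound follows.

For the upper bound, start from the lengths $\lfloor I_n\rfloor$, for which $K\ge1$. Take the blocks in decreasing order of $\langle I_n\rangle$ and add one to each length, stopping as soon as $K\le1$. This happens at the latest when all lengths have been increased. Each step lowers $K$ by at most $p_n$, so at the end $1-p_n\le K\le1$. Let $1-s$ be the value of $\langle I_n\rangle$ at the last block changed, and let $s=0$ if none was changed. Every block now satisfies $0\le I_n+s-\ell\le1$. Thus (\ref{dual}) is an equality, and its right side is at most $F_n+2p_n$. $\Box$

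\subsection{The Convergent Mode}

The factors $z_n$ in the next lemma are needed only in Section 4.2. Until then, $z_n=1$.

\begin{lemma}
Let $m\ne0$ be an integer such that, almost surely, either $M=\infty$ or $M$ does not divide $m$. If $z_n$ are shift--invariant random variables with $|z_n|\le1$, then $z_n\chi(mI_n)\to0$ weakly in $L^2(\mu)$.
\end{lemma}

\noindent{\it Proof.} The sequence is bounded, so it suffices to show that every weak limit point $g$ is zero. Such a $g$ is a function of $X_1^\infty$, and $|g|\le1$.

Fix $k\ge1$. For $j\in\mathbb Z$, let $E_j$ be conditional expectation given the symbols outside $[j+1,j+k]$, and let $D_j=\mathrm{Id}-E_j$. Put
\[
w_j=\chi\big(m\log q_{j+1,j+k}(X_{j+1}^{j+k}|X)\big)=w_0\circ T^j.
\]
For $j\ge1$ and $n>j+k$, the product
\[
z_n\chi(mI_n)\cdot\chi\big(m\log\mu(X_{j+1}^{j+k}|X_1^j,X_{j+k+1}^n)\big)
\]
is a function of the symbols outside $[j+1,j+k]$, so $D_j$ annihilates it. By martingale convergence, its last factor tends almost surely, as $n\to\infty$, to
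\[
w_j'=\chi\big(m\log\mu(X_{j+1}^{j+k}|X_1^j,X_{j+k+1}^\infty)\big).
\]
Passing to the weak limit gives $D_j(gw_j')=0$. By stationarity and martingale convergence again, $\|w_j'-w_j\|_2\to0$ as $j\to\infty$. Therefore $\|D_j(gw_j)\|_2\to0$.

Let $g_j=\bE\{g|X_1^j\}$. Then $g_j\to g$ in $L^2$, and $g_jD_jw_j=D_j(g_jw_j)$. Since $|D_jw_j|\le2$,
\[
\|gD_jw_j\|_2\le\|D_j(gw_j)\|_2+3\|g-g_j\|_2\to0.
\]
With $\delta_k=|D_0w_0|^2$, this reads $\bE\{|g|^2\,\delta_k\circ T^j\}\to0$. Averaging over $j$ and using the ergodic theorem, we get $\bE\{|g|^2\delta_k^*\}=0$, where $\delta_k^*$ is the conditional expectation of $\delta_k$ given the invariant events.

The event $\{\delta_k^*=0\}$ is invariant and $\delta_k$ has integral zero over it, so all $\delta_k\circ T^j$ vanish there. Consequently, almost everywhere on $\{g\ne0\}$, we have $E_jw_j=w_j$ for all $j\in\mathbb Z$ and all $k$. Taking absolute values,
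\[
\Big|\sum_bq_{s,t}(b|X)\,\chi\big(m\log q_{s,t}(b|X)\big)\Big|=1\quad\mbox{for all }s\le t.
\]
A convex combination of points of the unit circle has modulus one only if all points of positive weight coincide. Thus all $m\alpha_{s,t}(b,b')$ are integers on $\{g\ne0\}$, which means that $M$ is finite and divides $m$ there. By the hypothesis, $g=0$. $\Box$

\medskip
If $M=\infty$ almost surely, the lemma gives $\phi_n(m)\to0$ for all $m\ne0$. Hence $\langle I_n\rangle$ is asymptotically uniform, and $R_n^S=\bE\varrho(I_n)\to1/2$. By Lemma 1 and (\ref{fejer}),
\[
R_n^H\to\int_0^1\psi(u)\,\mathrm du-\min_s\psi(s)=\left(\log e-\tfrac12\right)-(\log e-\log\log e)=\gamma.
\]
This proves part (a).

\subsection{The Oscillatory Mode}

Assume now the hypotheses of part (b). Since $\calE<\infty$, the joint law of $X_{-\infty}^0$ and $X_1^\infty$ has a density with respect to the product of its marginals. Let $\iota$ be the logarithm of this density, which is finite $\mu$--almost surely. By martingale convergence, $\log[\mu(X^n|X_{-\infty}^0)/\mu(X^n)]\to\iota$. In other words,
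\begin{equation}\label{add}
I_n=\iota+\sum_{t=1}^nJ\circ T^t+o(1)\quad\mbox{almost surely}.
\end{equation}

\begin{lemma}
The operator $V_M$ has an eigenvector.
\end{lemma}

\noindent{\it Proof.} Let
\[
\epsilon_k=I(X_{-\infty}^0;X_{k+1}^\infty|X_1^k)=\calE-(H_k-kh),
\]
so that $\epsilon_k\to0$. For $n>2k$, divide the sequence into five parts:
\[
P=X_{-\infty}^0,\quad L=X_1^k,\quad C=X_{k+1}^{n-k},\quad R=X_{n-k+1}^n,\quad F=X_{n+1}^\infty.
\]
The chain rule and stationarity give
\begin{equation}\label{cmi}
I(C;P,F|L,R)\le I(P;C,R|L)+I(P,L,C;F|R)\le2\epsilon_k.
\end{equation}
Let $\tilde\mu$ be the law that has the same marginals as $\mu$ on $(L,C,R)$ and on $(P,L,R,F)$, but makes $C$ and $(P,F)$ conditionally independent given $(L,R)$. The left side of (\ref{cmi}) is the divergence $D(\mu\|\tilde\mu)$. In the rest of this paragraph, limits are taken as $k\to\infty$, uniformly in $n>2k$. By Pinsker's inequality, $\|\mu-\tilde\mu\|_1\to0$. The variable
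\[
G=\log\frac{\mathrm d\mu}{\mathrm d\tilde\mu}=\log\frac{\mu(C|P,L,R,F)}{\mu(C|L,R)}
\]
tends to zero in probability, because $\bE|2^{-G}-1|\le\|\mu-\tilde\mu\|_1$. Moreover,
\[
I_n=-\log\mu(L,R)-\log\mu(C|P,L,R,F)+G.
\]
By the definition of $M$, the number $\chi(-M\log\mu(C|P,L,R,F))$ is the same for all values of $C$ of positive conditional probability. Hence $\chi(MI_n)=\Phi\cdot\chi(MG)$, where $\Phi$ is a function of $(P,L,R,F)$ of modulus one. The mean of $\chi(MI_n)\bar\Phi$ therefore tends to 1 under $\mu$, and so also under $\tilde\mu$. By conditional independence, the modulus of the latter mean is at most $\bE|\bE\{\chi(MI_n)|L,R\}|$.

We can thus fix $k$ so that
\begin{equation}\label{ends}
\sum_{a,b\in\calX^k}\big|\bE[\chi(MI_n)\calI\{L=a,R=b\}]\big|\ge\tfrac12\quad\mbox{for all }n>2k.
\end{equation}
Let $f_a=\chi(M\iota)\calI\{X_1^k=a\}$ and $f_b'=\calI\{X_{-k+1}^0=b\}$. By (\ref{power}) and (\ref{add}), the expectation in (\ref{ends}) is $(V_M^nf_a,f_b')+o(1)$ as $n\to\infty$. If $V_M$ had no eigenvector, (\ref{wiener}) would apply to each of these finitely many terms, contradicting (\ref{ends}). $\Box$

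\medskip
The modulus of an eigenvector is shift--invariant, hence constant. We may therefore write the eigenvector as $\chi(B)$ and its eigenvalue as $\chi(\beta)$. This means that
\begin{equation}\label{cob}
MJ\equiv\beta+B-B\circ T^{-1}\pmod 1.
\end{equation}
Substituting into (\ref{add}) gives (\ref{rep}), with $A=M\iota-B$.

Next we find the limiting laws. A finite $\Pi$--measurable partition is a function of the past and also of the future, so its entropy is at most $\calE$. Hence $\Pi$ has an atom. By ergodicity, $\Pi$ consists of finitely many atoms, say $d$, which $T$ permutes cyclically. For bounded $f$ and $f'$,
\begin{equation}\label{tail}
\bE\{f\cdot f'\circ T^n\}=\bE\{\bE(f|\Pi)\circ T^{-n}\cdot f'\}+o(1).
\end{equation}
When $f'$ depends on finitely many symbols, this follows from the reverse martingale theorem, and the general case follows by approximation. The main term in (\ref{tail}) depends only on $n\bmod d$. Taking $f=\chi(lA)$ and $f'=\chi(lB)$ for each integer $l$ proves the existence of the $Z_j$. For a mixing source, $d=1$ and the main term is $\bE f\cdot\bE f'$, as claimed.

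Finally, let $U$ be uniform on $\{0,\ldots,M-1\}$ and independent of $\zeta_n$, and put $Y_n=(\zeta_n+U)/M$. If $M$ does not divide $m$, then $\bE\chi(mY_n)=0$, and $\phi_n(m)\to0$ by Lemma 2. If $m=lM$, then (\ref{rep}) gives
\[
\phi_n(m)=\bE\chi(l\zeta_n)+o(1)=\bE\chi(mY_n)+o(1).
\]
So (\ref{fejer}) holds, and Lemma 1 yields (\ref{huff}).

For the Shannon code, the identity $\sum_{l=0}^{M-1}\varrho((u+l)/M)=(M-1)/2+\varrho(u)$ shows that $\bE\varrho(Y_n)=\Omega_n$. Choose continuous periodic functions $0\le\varrho^-\le\varrho\le\varrho^+\le1$ that coincide wherever $\|u\|\ge\xi/M$. By (\ref{fejer}), both $R_n^S$ and $\Omega_n$ lie between $\bE\varrho^-(Y_n)-o(1)$ and $\bE\varrho^+(Y_n)+o(1)$. These two expectations differ by at most
\[
\Pr\{\|Y_n\|\le\xi/M\}=\frac1M\Pr\{\|\zeta_n\|\le\xi\}.
\]
This gives (\ref{shan}), and Theorem 1 is proved.

\section{Extensions}

We first examine what replaces Theorem 1(b) when the excess entropy may be infinite. We then turn to unknown sources.

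\subsection{Sources with Infinite Excess Entropy}

We continue to describe the law of $\langle I_n\rangle$ by its Fourier coefficients $\phi_n(m)$. Call a sequence $c(n)$ {\it slowly varying} if $c(n+1)-c(n)\to0$.

\begin{theorem}
(a) For every stationary source and every integer $m$, there are at most countably many numbers $\lambda_j$ of modulus one, and slowly varying sequences $c_j(n)$, such that
\begin{equation}\label{drift}
\phi_n(m)=\sum_jc_j(n)\lambda_j^n+o(1)\quad\mbox{for most }n.
\end{equation}
The series converges absolutely, uniformly in $n$.\\
(b) If the source is weakly mixing, there is a real $\tau$ such that, for every $m$, the sum has at most one term, of the form $c(n)\chi(mn\tau)$.\\
(c) If $\Pi$ is trivial, the error in (\ref{drift}) tends to zero along all $n$.
\end{theorem}

In case (c), then, the law of $\langle I_n-n\tau\rangle$ changes more and more slowly, although it need not converge.

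\medskip\noindent{\it Proof.} Write $V=V_m$ and $v_n=\chi(mI_n)\circ T^{-n}$. Since $-\log\mu(X_0|X_{-n}^{-1})\to J$ almost surely,
\begin{equation}\label{orbit}
\|v_{n+1}-Vv_n\|_2\to0.
\end{equation}
Let $\{g_j\}$ be a maximal orthonormal family of eigenvectors of $V$, with eigenvalues $\lambda_j$, and let $f=1-\sum_j(1,g_j)g_j$. Then
\[
\phi_n(m)=\sum_jc_j(n)\lambda_j^n+(v_n,f),\qquad c_j(n)=\lambda_j^{-n}(v_n,g_j)(g_j,1).
\]
Each $c_j$ is slowly varying by (\ref{orbit}). Uniform absolute convergence follows from the inequalities of Cauchy--Schwarz and Bessel.

For fixed $k$, (\ref{orbit}) gives $(v_{n+k},f)=(v_n,V^{-k}f)+o(1)$. Bounding the operator norm of a Gram matrix by its Frobenius norm, we have, for all $n$,
\[
\frac1N\sum_{k=1}^N|(v_n,V^{-k}f)|^2\le\Big[\frac1{N^2}\sum_{k,l=1}^N|(V^{k-l}f,f)|^2\Big]^{1/2}.
\]
The right side tends to zero as $N\to\infty$, by (\ref{wiener}). Hence the Ces\`aro means of $|(v_n,f)|^2$ tend to zero, which proves (a).

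Under weak mixing, eigenvectors have constant modulus, and the only eigenvectors of $V_0$ are the constants. The product and the quotient of eigenvectors of $V_m$ and $V_{m'}$ are eigenvectors of $V_{m+m'}$ and $V_{m-m'}$. So each $V_m$ has at most one eigenvector up to scaling, and the $m$ for which it has one form a subgroup of $\mathbb Z$. The eigenvalue is a character of this subgroup, hence of the form $\chi(m\tau)$. This proves (b).

For (c), let $g$ be a weak limit point of $v_n$. By (\ref{orbit}), $V^{-k}g$ is a weak limit point of $v_{n-k}$, so it is a function of $X_{-\infty}^0$ for every $k\ge0$. It follows that both $g$ and $Vg$ equal $\chi(m\sum_{t=0}^{k-1}J\circ T^{-t})$ times a function of $X_{-\infty}^{-k}$, for every $k\ge1$. Thus $|g|^2$ and $\bar g\,Vg$ are $\Pi$--measurable, and therefore constant. Hence $g$ is zero or an eigenvector, and $(g,f)=0$ in either case. So $(v_n,f)\to0$. $\Box$

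\medskip
The drift permitted by Theorem 2 really occurs. The next theorem, proved in the Appendix, shows that boundedness of $H_n-nh$ in Theorem 1 cannot be replaced by any bound that tends to infinity.

\begin{theorem}
Let $\epsilon>0$ and $\omega_n\to\infty$. There is a stationary source on five letters, with trivial tail and with $H_n-nh\le\omega_n$ for all large $n$, such that for every real $c$ the set
\[
\big\{n:\ \Pr\{\|I_n-c\|\le\epsilon\}\ge1-\epsilon\big\}
\]
has upper density one.
\end{theorem}

For small $\epsilon$, the Shannon redundancy of this source wanders over nearly all of $[0,1]$. By Lemma 1, its Huffman redundancy wanders over nearly all of $[0,\max\psi-\min\psi]=[0,0.0860\ldots]$. The same is true of the Ces\`aro means. In both modes of Theorem 1, by contrast, the Ces\`aro means of $R_n^H$ converge. This is therefore a third mode of behavior.

\subsection{Universal Prefix Codes}

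Let $\{P_\theta:\theta\in\Theta\}$ be a family of stationary ergodic sources, indexed by a separable metric space, and let $P_\theta^n$ be the law of $X^n$. Define
\[
C_n=\min_Q\sup_\theta D(P_\theta^n\|Q),\qquad
\bar R_n=\min_\ell\sup_\theta\bE_\theta\{\ell(X^n)+\log P_\theta(X^n)\},
\]
where $Q$ ranges over distributions and $\ell$ over prefix codes. The standard results on average minimax redundancy concern $C_n$, and rounding gives $C_n\le\bar R_n\le C_n+1$. Because Theorem 1(a) does not require ergodicity, it can be used to close this gap.

\begin{theorem}
Let $\nu$ be a prior on $\Theta$, and let $\mu=\int P_\theta\,\mathrm d\nu$. Assume that:\\
(i) $P_\theta$ has $M=\infty$ for $\nu$--almost every $\theta$;\\
(ii) $\nu$ is asymptotically least favorable, that is, $\int D(P_\theta^n\|\mu^n)\,\mathrm d\nu=C_n-o(1)$;\\
(iii) for some constant $c$, doubling the radius of a ball multiplies its $\nu$--measure by at most $c$, and there are estimators $\hat\theta(X^n)$ such that, for all $\theta$, $\theta'$ and $n$,
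\[
\|P_\theta^n-P_{\theta'}^n\|_1\le c\sqrt n\,\dist(\theta,\theta'),\qquad
\bE_\theta\,\dist(\hat\theta,\theta)\le c/\sqrt n.
\]
Then $\bar R_n=C_n+\gamma+o(1)$.
\end{theorem}

\noindent{\it Proof.} By the ergodic theorem, the symbols outside any finite interval determine $P_\theta$. The probabilities $q_{s,t}$ of $\mu$ therefore agree almost surely with those of the active component, and so $M=\infty$ almost surely under $\mu$. The $\nu$--average redundancy of any prefix code is at least $\int D(P_\theta^n\|\mu^n)\,\mathrm d\nu$ plus the Huffman redundancy of $\mu$. The lower bound follows from (ii) and Theorem 1(a).

For the upper bound, let $Q_n$ attain $C_n$, and put $I_n^*=-\log Q_n(X^n)$. By (ii),
\[
D(\mu^n\|Q_n)=\int[D(P_\theta^n\|Q_n)-D(P_\theta^n\|\mu^n)]\,\mathrm d\nu\to0.
\]
Hence $\|\mu^n-Q_n\|_1\to0$, and $I_n^*-I_n\to0$ in $\mu$--probability. Apply Lemma 2 with $z_n$ equal to the complex conjugate of $\lim_NN^{-1}\sum_{j\le N}\chi(mI_n)\circ T^j$. This gives
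\[
\int|\bE_\theta\chi(mI_n)|^2\,\mathrm d\nu=\bE\{z_n\chi(mI_n)\}\to0,\qquad m\ne0,
\]
and the integral still tends to zero when $I_n$ is replaced by $I_n^*$.

Fix $s\in(\log\log e,1)$ and $\epsilon>0$, and let $\ell=\lfloor I_n^*+s\rfloor$. Since $\langle I_n^*\rangle$ is asymptotically uniform under $Q_n$, the Kraft sum of $\ell$ tends to $2^{-s}\log e<1$. Bounding $\lfloor u+s\rfloor-u$ above and below by trigonometric polynomials, we also find that
\[
\Delta_n(\theta)=\bE_\theta\{\ell-I_n^*\}\to s-\tfrac12\quad\mbox{in $\nu$--measure}.
\]

It remains to adjust the code for the exceptional parameters $\Theta_n=\{\Delta_n>s-\frac12+2\epsilon\}$. Let $\Theta_n(K)$ be the $K/\sqrt n$--neighborhood of this set. Put $t=\epsilon/(c\sqrt n)$, and choose a maximal $2t$--separated subset of $\Theta_n$. The open balls of radius $t$ about its points are disjoint. Since $|\ell-I_n^*|\le1$, (iii) places them in $\{\Delta_n>s-\frac12+\epsilon\}$, so their total measure tends to zero. The concentric balls of radius $2t+K/\sqrt n$ cover $\Theta_n(K)$. By the doubling condition, $\nu(\Theta_n(K))\to0$ for every fixed $K$. We can therefore choose $K_n\to\infty$ with $\nu(\Theta_n(2K_n))\to0$.

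Let $S_n=\{x^n:\hat\theta(x^n)\in\Theta_n(K_n)\}$. By Markov's inequality, $P_\theta(S_n)\ge1-c/K_n$ on $\Theta_n$, and $P_\theta(S_n)\le c/K_n$ outside $\Theta_n(2K_n)$. Thus $\mu(S_n)\to0$, and hence $Q_n(S_n)\to0$. Subtract one from the length of every block in $S_n$. This raises the Kraft sum by at most $2Q_n(S_n)$, so for large $n$ the new lengths define a prefix code. Its redundancy at $\theta$ is at most
\[
C_n+\Delta_n(\theta)-P_\theta(S_n).
\]
This is at most $C_n+s-\frac12+2\epsilon$ outside $\Theta_n$, and at most $C_n+s-1+c/K_n$ on $\Theta_n$. Letting $n\to\infty$, then $\epsilon\downarrow0$ and $s\downarrow\log\log e$, completes the proof. $\Box$

\medskip\noindent{\bf Example 2.} Take all memoryless sources on $r\ge2$ letters, parametrized by $\theta=(\sqrt{p(1)},\ldots,\sqrt{p(r)})$ with the Euclidean distance. Let $\nu$ be normalized surface measure, which is the Jeffreys prior and is doubling. Condition (i) holds because $\log[p(1)/p(2)]$ is almost surely irrational. The standard Hellinger bound gives $\|P_\theta^n-P_{\theta'}^n\|_1\le2\sqrt n\,\dist(\theta,\theta')$. For the empirical distribution $\hat p$,
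\[
\bE_\theta\,\dist(\hat\theta,\theta)^2\le\sum_{j:\,p(j)>0}\frac{\bE_\theta[\hat p(j)-p(j)]^2}{p(j)}\le\frac rn.
\]
So (iii) holds. Xie and Barron \cite{xb} proved (ii) for this prior, and showed that $C_n$ equals the first two terms below up to $o(1)$. Therefore
\begin{equation}
\bar R_n=\frac{r-1}2\log\frac n{2\pi e}+\log\frac{\Gamma(1/2)^r}{\Gamma(r/2)}+\log\log e-\frac12+o(1).
\end{equation}

\section*{Appendix}

Here we prove Theorem 3. The source consists of fair bits, together with rare disclosures of the digits of a hidden ternary counter. Each new digit adds $\log3$ to the self--information.

Let $S_t$ be independent fair bits. Let $Y_0$ be an independent, uniformly distributed 3--adic integer, and define $Y_t$ for all $t$ by $Y_t=Y_{t-1}+S_t$. Let $N_t$ be the length of the run of ones ending at time $t$, with $N_t=0$ if $S_t=0$. Choose positive integers $L_k$ with $L_{k+1}\ge3L_k$, and set
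\[
X_t=\begin{cases}(1,\ \mbox{the $k$--th lowest ternary digit of }Y_t)&\mbox{if }N_t=L_k\mbox{ for some }k,\\
(S_t,*)&\mbox{otherwise.}\end{cases}
\]
This is a stationary source on five letters. For each $k$, the process $(S_t,Y_t\bmod3^k)$ is an irreducible aperiodic finite Markov chain, and so it has the Kolmogorov property. That property passes to increasing limits and to factors, and for a finite--alphabet process it is equivalent to triviality of the tail \cite{rokhlin}. Hence $X$ has trivial tail.

Let $\kappa$ be the number of $k$ with $L_k\le\max_{1\le t\le n}N_t$. It is a function of $(S_1^n,N_0)$, and $X^n$ is determined by this pair and $Y_0\bmod3^\kappa$. Since $h\ge1$ and $N_0$ has entropy 2,
\[
H_n-nh\le2+(\log3)\sum_k\min\{1,n2^{-L_k}\}\le2+(\log3)\big(2+\#\{k:2^{L_k}\le n\}\big).
\]
This is at most $\omega_n$ for large $n$, provided that the $L_k$ grow fast enough.

Let $\hat X^n$, with law $\hat\mu$, be the block obtained when runs are counted only from time 1. It can differ from $X^n$ only if time 0 lies in a run of at least $L_1$ ones, which has probability at most $\delta=L_12^{-L_1}$. Hence $\bE|\hat\mu(X^n)/\mu(X^n)-1|\le2\delta$. By Markov's inequality, this ratio is within $\sqrt\delta$ of 1, except with probability at most $2\sqrt\delta$. Choose $L_1$ so large that $\delta+2\sqrt\delta<\epsilon$ and $-\log(1-\sqrt\delta)\le\epsilon/2$.

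Now let $4^{L_k}\le n\le k4^{L_k}$. The longest run of ones in $S_1^n$ has length in $[L_k,L_{k+1})$, except with probability at most
\[
(1-2^{-L_k})^{\lfloor n/L_k\rfloor}+n2^{-L_{k+1}},
\]
which tends to zero as $k\to\infty$, uniformly in this range of $n$. Given such a string $S_1^n$, the block $\hat X^n$ is a function of $Y_0\bmod3^k$. It also determines $Y_0\bmod3^k$. Indeed, the longest run discloses digits $1,\ldots,k$, the differences $Y_t-Y_0$ are known, and digit $j$ of $Y_t$ together with $Y_0\bmod3^{j-1}$ determines $Y_0\bmod3^j$. Consequently $\hat\mu(\hat X^n)=2^{-n}3^{-k}$.

Combining these estimates, for all large $k$,
\[
\Pr\{|I_n-n-k\log3|\le\epsilon/2\}\ge1-\epsilon,\qquad4^{L_k}\le n\le k4^{L_k}.
\]
Since $\log3$ is irrational, $\|k\log3-c\|\le\epsilon/2$ for infinitely many $k$. The union of the corresponding ranges of $n$ has upper density one, which proves the theorem.

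\end{document}
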